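\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\col}{\operatorname{col}}

\title[An elementary proof of the Cooperstein conjecture]
{An elementary proof of the Cooperstein conjecture and its additive analogue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How large can an additive group of alternating $n\times n$ matrices over
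$\F_q$ be, if all its nonzero elements have rank at least a given even
integer $d$? Santonastaso (2026) showed that the answer is
$q^{n(n-d+1)/2}$, thereby settling a conjecture of Cooperstein on
external flats. That proof rests on free resolutions of Pfaffian rings
and on traces of Frobenius maps.

We give a short proof of the full theorem, using only linear algebra and
polynomial interpolation. Write the indicator function of the matrices
of rank less than $d$ as a reduced polynomial over the prime field. As a
function of a single row, it is either constant or the indicator of a
subspace of codimension $n-d+1$, and this bounds its degree in that row.
Each variable belongs to exactly two rows, so adding the $n$ bounds and
dividing by two bounds the total degree. The sharp upper bound follows
at once. We also verify sharpness by a single argument for even and
odd $n$.
\end{abstract}
\maketitle

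\section{Introduction}\label{sec:intro}

Let $\F=\F_q$, where $q=p^e$ is a power of the prime $p$, and let $V$ be
a vector space of dimension $n\geq2$ over $\F$. Put $N=\binom n2$. The
\textbf{rank} of an element of $\bigwedge^2V$ is the least number of
terms $u\wedge v$ needed to write it as a sum. The points of rank at
most $r$ form a variety $Z_r$ in $\operatorname{PG}(\bigwedge^2V)$, and a
projective subspace disjoint from $Z_r$ is an \textbf{external flat}.
In \cite{Cooperstein}, Cooperstein predicted how large an external flat
can be.

\begin{conjecture}\label{conj:cooperstein}
Suppose that $1\leq r<\lfloor n/2\rfloor$. If $\operatorname{PG}(W)$ is
an external flat to $Z_r$, then $\dim_{\F}W\leq N-nr$.
\end{conjecture}

We work with the matrix version of the problem. A square matrix $A$ is
\textbf{alternating} if it has zero diagonal and $A^\top=-A$. A basis of
$V$ identifies $\bigwedge^2V$ with the space $\Alt_n(\F)$ of alternating
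matrices of order $n$, and this identification doubles ranks. For an
even integer $d$, a \textbf{$d$-code} is a nonempty subset of
$\Alt_n(\F)$ in which distinct elements differ by a matrix of rank at
least $d$. A $d$-code closed under addition is called \textbf{additive}.
Thus an additive $d$-code is an $\F_p$-subspace in which $0$ is the only
matrix of rank less than $d$, and the external flats to $Z_r$ correspond
to the $\F$-linear $(2r+2)$-codes.

Using association schemes, Delsarte and Goethals \cite{DG} proved that
every $d$-code $\cC$, additive or not, satisfies
\[
 |\cC|\leq
 \begin{cases}
  q^{n(n-d+1)/2},& n\text{ odd},\\
  q^{(n-1)(n-d+2)/2},& n\text{ even}.
 \end{cases}
\]
This settles Conjecture~\ref{conj:cooperstein} for odd $n$, but for even
$n$ it misses the conjectured value by a factor $q^{(d-2)/2}$. For
$\F$-linear codes of even order, the cases $d=4$ and $d=n$ are due to
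Cooperstein \cite{Cooperstein}; see also \cite{GQ2006}. Gow
\cite{Gow} obtained the case $d=n-2$ by applying the Ax--Katz theorem to
the Pfaffian. The general case was settled by Santonastaso, in the
following stronger form.

\begin{theorem}[{\cite[Theorem~1.2]{San}}]\label{thm:main}
Let $d$ be an even integer with $2\leq d\leq n$, and put
\[
 B=\frac{n(n-d+1)}2 .
\]
The largest cardinality of an additive $d$-code in $\Alt_n(\F)$ is
$q^B$, and some $\F$-linear $d$-code has this cardinality. Hence, for
each subfield $\F'$ of $\F$, the largest $\F'$-dimension of an
$\F'$-linear $d$-code is $[\F:\F']B$.
\end{theorem}

For $d=2r+2$ we have $B=N-nr$, so the theorem contains
Conjecture~\ref{conj:cooperstein}. The main step in \cite{San} is to
represent the indicator of the matrices of rank less than $d$ by a
polynomial over $\F_p$ of degree at most $e(p-1)B$. That polynomial is
built by lifting the Frobenius map to a minimal graded free resolution
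of a Pfaffian ring. Its values are found through a trace formula, proved
with the Artin--Rees lemma. Its degree is controlled by the theorems of
Kleppe--Laksov and Marinov on the Cohen--Macaulay property, and of
Bruns--Herzog on the $a$-invariant.

\textbf{Our contribution.}
We give an elementary proof of Theorem~\ref{thm:main}, valid for all
$q$, $n$ and $d$ at once. It involves no Pfaffians, commutative algebra
or association schemes. Apart from basic facts on vector spaces and
finite fields, the only result that we quote is that alternating
matrices have even rank.

The idea is that the polynomial need not be constructed. The indicator,
like every function, has a unique reduced polynomial, whose degree can be
estimated one row at a time. Fix all entries outside the $i$th row and
column. The condition $\rk A<d$ then holds always, holds never, or
amounts to $n-d+1$ linear equations over $\F$ in the $i$th row
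(Lemma~\ref{lem:border}). Every monomial therefore has degree at most
$e(p-1)(n-d+1)$ in the variables of each row. There are $n$ rows and
each variable lies in two of them, so the total degree is at most
$e(p-1)B$ (Theorem~\ref{thm:degree}). On an additive $d$-code with $p^t$
elements, the indicator is nonzero only at the origin and so has degree
$t(p-1)$. Hence $t\leq eB$.

The new ingredient is this row-by-row proof of the degree bound. The
value of the bound, and the plan of deducing Theorem~\ref{thm:main} from
it, come from \cite{San}. The comparison with the indicator of the
origin is Chevalley's argument \cite{Chevalley}; for the passage to the
prime field see Moreno and Moreno \cite{MM}, and for degrees and partial
degrees of arbitrary functions see Aichinger and Moosbauer \cite{AM}.
The lemmas of Section~\ref{sec:prelim} are standard, and the extremal
codes of Section~\ref{sec:construction} are known. We include their
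proofs for completeness.

\section{Preliminaries}\label{sec:prelim}

We need one fact on alternating matrices and two on polynomial
functions.

\subsection{Alternating matrices}

Over any field, the rank of an alternating matrix is even; see
\cite[Chapter~XV, \S8]{Lang}. We write $\col(A)$ for the column space of
$A$. The next lemma is the usual step in the recursive enumeration of
alternating matrices by rank; compare \cite[Chapter~15, \S2]{MS}.

\begin{lemma}\label{lem:border}
Let $A'\in\Alt_{n-1}(\F)$ and let $u\in\F^{n-1}$ be a column vector.
Then
\[
 \rk\begin{pmatrix}A'&u\\-u^\top&0\end{pmatrix}=
 \begin{cases}
  \rk A',&u\in\col(A'),\\
  \rk A'+2,&u\notin\col(A').
 \end{cases}
\]
\end{lemma}

\begin{proof}
The matrix $(A'\mid u)$ has rank $\rk A'$ in the first case and
$\rk A'+1$ in the second. Appending the last row raises the rank by $0$
or $1$. Both $\rk A'$ and the resulting rank are even, and the formula
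follows.
\end{proof}

\subsection{Reduced polynomials}

A polynomial over $\F_p$ is \textbf{reduced} if no variable occurs in it
with an exponent greater than $p-1$. The zero polynomial has degree
$-\infty$.

\begin{lemma}\label{lem:reduced}
Every function $f:\F_p^t\to\F_p$ is represented by exactly one reduced
polynomial. No polynomial representing $f$ has smaller total degree than
the reduced one.
\end{lemma}

\begin{proof}
The reduced polynomial
\begin{equation}\label{eq:interpolation}
 \sum_{w\in\F_p^t}f(w)\prod_{\nu=1}^t\bigl(1-(y_\nu-w_\nu)^{p-1}\bigr)
\end{equation}
represents $f$. There are $p^{p^t}$ functions and equally many reduced
polynomials, which gives uniqueness. Finally, any polynomial can be made
reduced by repeatedly replacing a factor $y_\nu^p$ by $y_\nu$. This
preserves the function and does not raise the degree.
\end{proof}

The \textbf{degree} $\deg f$ of a function $f$ is the total degree of
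its reduced polynomial. By Lemma~\ref{lem:reduced}, substituting linear
forms for the variables cannot raise the degree of a function. So the
degree of a function on a finite $\F_p$-vector space is independent of
the choice of basis, and it does not increase on restriction to a
subspace.

\begin{lemma}\label{lem:partial}
Let $P(y,z)$ be a reduced polynomial over $\F_p$ in two disjoint lists
of variables $y$ and $z$. Suppose that, for every assignment $c$ of
values in $\F_p$ to $z$, the function $y\mapsto P(y,c)$ has degree at
most $D$. Then every monomial of $P$ has total degree at most $D$ in the
variables $y$.
\end{lemma}

\begin{proof}
Write $P=\sum_\mu P_\mu(z)\,\mu$, where $\mu$ runs over the reduced
monomials in $y$, and consider a term with $\deg\mu>D$. For each $c$,
the polynomial $P(y,c)$ is reduced, so the hypothesis forces
$P_\mu(c)=0$. Thus the reduced polynomial $P_\mu$ represents the zero
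function, and $P_\mu=0$ by Lemma~\ref{lem:reduced}.
\end{proof}

\section{The degree of the rank indicator}\label{sec:degree}

From now on, $d$ and $B$ are as in Theorem~\ref{thm:main}. We regard
$\Alt_n(\F)$ as a vector space over $\F_p$ and define
\[
 \chi:\Alt_n(\F)\longrightarrow\F_p,\qquad
 \chi(A)=
 \begin{cases}
  1,&\rk A<d,\\
  0,&\rk A\geq d.
 \end{cases}
\]

\begin{theorem}\label{thm:degree}
The function $\chi$ has degree at most $e(p-1)B$.
\end{theorem}

\begin{proof}
Fix an $\F_p$-basis of $\F$. As variables we take the $e$ coordinates of
each entry $a_{ij}$, $i<j$, of $A\in\Alt_n(\F)$. We say that the
coordinates of $a_{ij}$ \emph{belong to} row $i$ and to row $j$. Let $P$
be the reduced polynomial of $\chi$ in these variables, and put
$k=e(n-d+1)$.

Choose an index $i$ and assign values to all variables that do not
belong to row $i$. This fixes the matrix $A'\in\Alt_{n-1}(\F)$ obtained
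from $A$ by deleting row $i$ and column $i$. After moving that row and
column to the last position, $A$ has the form in Lemma~\ref{lem:border},
and the variables of row $i$ are, up to sign, the $\F_p$-coordinates of
$u\in\F^{n-1}$. Since $d$ and $\rk A'$ are even, that lemma leaves three
possibilities for $\chi$ as a function of $u$.
\begin{itemize}
\item If $\rk A'\geq d$, it is constantly $0$.
\item If $\rk A'\leq d-4$, it is constantly $1$.
\item If $\rk A'=d-2$, it is the indicator of $\col(A')$. This subspace
of $\F^{n-1}$ has codimension $n-d+1$ over $\F$, so it is the common
kernel of $k$ linear forms $\ell_1,\ldots,\ell_k$ over $\F_p$. Its
indicator is $\prod_{\nu=1}^k\bigl(1-\ell_\nu(u)^{p-1}\bigr)$.
\end{itemize}
In each case the function has degree at most $(p-1)k$.

Now let $\mu$ be a monomial of $P$, and let $\deg_i\mu$ be its total
degree in the variables of row $i$. By Lemma~\ref{lem:partial}, we have
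$\deg_i\mu\leq(p-1)k$ for every $i$. Each variable belongs to exactly
two rows, and therefore
\[
 2\deg\mu=\sum_{i=1}^n\deg_i\mu\leq n(p-1)k=2e(p-1)B.
 \qedhere
\]
\end{proof}

\section{Maximum additive alternating codes}\label{sec:codes}

We deduce the upper bound from Theorem~\ref{thm:degree} and then show
that it is attained.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
An additive $d$-code $\cC\subseteq\Alt_n(\F)$ has at most $q^B$
elements.
\end{proposition}

\begin{proof}
Let $|\cC|=p^t$, and let $y_1,\ldots,y_t$ be the coordinates with
respect to an $\F_p$-basis of $\cC$. The restriction $\chi|_{\cC}$ takes
the value $1$ at the origin and $0$ at all other points, so its reduced
polynomial is $\prod_{\nu=1}^t(1-y_\nu^{p-1})$. By
Theorem~\ref{thm:degree},
\begin{equation}\label{eq:chain}
 t(p-1)=\deg(\chi|_{\cC})\leq\deg\chi\leq e(p-1)B.
\end{equation}
Hence $|\cC|=p^t\leq p^{eB}=q^B$.
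\end{proof}

\subsection{Codes attaining the bound}\label{sec:construction}

Linear $d$-codes of dimension $B$ were found by Delsarte and Goethals
\cite{DG} for odd $n$ and by Cooperstein \cite{Cooperstein} for all $n$;
descriptions by trace forms appear in \cite{GQ2009} and
\cite[Section~5.2]{San}. We present this construction by parity checks,
so that the parity of $n$ plays no role.

Let $\alpha_1,\ldots,\alpha_n$ be an $\F$-basis of $\LL=\F_{q^n}$, and
let $\sigma$ be the automorphism $x\mapsto x^q$ of $\LL$. For
$i\in\mathbb Z$ and $A\in\Alt_n(\F)$, put
\[
 v_i=\bigl(\sigma^i(\alpha_1),\ldots,\sigma^i(\alpha_n)\bigr)^\top,
 \qquad
 g_i(A)=v_0^\top Av_i\in\LL.
\]
Both depend only on $i$ modulo $n$. The vectors $v_0,\ldots,v_{n-1}$
form a basis of $\LL^n$. Indeed, if $\sum_{i=0}^{n-1}c_iv_i=0$, then the
polynomial $\sum_{i=0}^{n-1}c_iX^{q^i}$ vanishes at each $\alpha_j$,
hence on all of $\LL$ by $\F$-linearity. Its degree is less than $q^n$,
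so all $c_i$ are zero. Since $\sigma$ fixes the entries of $A$, we also
have
\begin{equation}\label{eq:shift}
 v_i^\top Av_j=\sigma^i\bigl(g_{j-i}(A)\bigr)
 \qquad(i,j\in\mathbb Z).
\end{equation}

\begin{proposition}\label{prop:construction}
Write $d=2r+2$. Then
\[
 \cC_{n,d}=\{A\in\Alt_n(\F):g_i(A)=0\text{ for }1\leq i\leq r\}
\]
is an $\F$-linear $d$-code of dimension at least $B$.
\end{proposition}

\begin{proof}
The set $\cC_{n,d}$ is the kernel of an $\F$-linear map
$\Alt_n(\F)\to\LL^r$, so its dimension is at least $N-nr=B$.

Let $0\neq A\in\cC_{n,d}$, and abbreviate $g_i=g_i(A)$. Since $A$ is
alternating, $g_0=0$ and $\sigma^i(g_{-i})=v_i^\top Av_0=-g_i$. Thus
$g_i=0$ for $-r\leq i\leq r$. The vectors $v_i$ span $\LL^n$ and
$A\neq0$, so by \eqref{eq:shift} some $g_i$ is nonzero. Let $h$ be the
least positive integer with $g_h\neq0$. Then $h\geq r+1$, and $g_i=0$
for $-r\leq i<h$.

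Consider the $d\times d$ matrix
\[
 T=(v_0\mid\cdots\mid v_{d-1})^\top A\,(v_h\mid\cdots\mid v_{h+d-1})
  =\bigl(\sigma^i(g_{h+j-i})\bigr)_{0\leq i,j\leq d-1}.
\]
Its diagonal entries $\sigma^i(g_h)$ are nonzero. If $j<i$, then
\[
 h>h+j-i\geq(r+1)-(d-1)=-r,
\]
so the entry in position $(i,j)$ vanishes. Hence $T$ is triangular and
invertible. The rank of $A$ is the same over $\F$ and over $\LL$, and we
conclude that $\rk A\geq\rk T=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:upper}, no additive $d$-code has more than
$q^B$ elements. By Proposition~\ref{prop:construction}, the $\F$-linear
$d$-code $\cC_{n,d}$ has at least $q^B$ elements, hence exactly that
many. If $\F'$ is a subfield of $\F$, then every $\F'$-linear code is
additive, the code $\cC_{n,d}$ is $\F'$-linear, and
$q^B=|\F'|^{[\F:\F']B}$. This gives the last assertion.
\end{proof}

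\begin{remark}
Taking $\cC=\cC_{n,d}$ in \eqref{eq:chain} shows that $\chi$ has degree
exactly $e(p-1)B$. Theorem~\ref{thm:degree} also yields the congruence
of \cite[Theorem~5.1]{San}. Let $W\subseteq\Alt_n(\F)$ be an additive
subgroup of order $p^t>q^B$. Then $\deg(\chi|_W)<t(p-1)$, so the
coefficient of $(y_1\cdots y_t)^{p-1}$ in the reduced polynomial of
$\chi|_W$ is zero. By \eqref{eq:interpolation}, this coefficient equals
$(-1)^t\sum_{A\in W}\chi(A)$. Hence $p$ divides the number of matrices
of rank less than $d$ in $W$.
\end{remark}

\section*{Declaration of AI use}

The proof in this paper was found and written up by an AI system.

\end{document}
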